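\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, latexsym}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\frp}{\mathbin{\Box}}
\newcommand{\isom}{\cong}

\begin{document}

\title{A short proof of unique factorization for matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crapo and Schmitt showed that a matroid determines, up to isomorphism,
the sequence of its irreducible factors with respect to free product.
We derive this theorem directly from the definition of the product.
If two sets each support a left factor of a matroid, then
transposing an element that lies only in the first with one that lies
only in the second is an automorphism. Hence some automorphism moves
the smaller set into the larger, and uniqueness follows by induction.
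The proof needs no cyclic flats, lattices or duality, and uniform
matroids require no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

The free product $M\frp N$ of matroids was defined by Crapo and Schmitt
in \cite{crsc:fpm}. There they proved that the product, together with
the size of $M$, determines $M$ and $N$ up to isomorphism, and deduced
a conjecture of Welsh on the number of matroids. The main theorem of
their subsequent article \cite{crsc:uft} is stronger: any two
factorizations of a matroid into irreducibles agree term by term, up to
isomorphism. In other words, isomorphism classes of matroids form a
free monoid. Our purpose here is to give a short proof of that theorem.

The proof in \cite{crsc:uft} rests on a description of all
factorizations of a given matroid. The closure operator, circuits and
cyclic flats of a free product are computed, and the sets that support
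left factors, called {\it free separators}, are shown to be those
comparable with every cyclic flat. A formula for minors of free
products, involving truncations and Higgs lifts, identifies the
intervals in the lattice of free separators. That lattice is then
determined from the pinchpoints of a second lattice, generated by the
cyclic flats. The outcome is a canonical {\it primary factorization}
into irreducible and uniform matroids, and the uniform ones are
factored last. Later work has kept cyclic flats at the center. Bonin
and de~Mier \cite{bode:lcf} use them to define the free product, and
Alfarano, Byrne and Fulcher \cite{albyfu:fpq} use them to prove unique
factorization for $q$-matroids.

We compare just two free separators, $S$ and $U$. One application of
the definition shows that any $x\in S\backslash U$ and
$y\in U\backslash S$ are {\it clones} in the sense of
\cite{govw:tfe}, that is, their transposition is an automorphism. Thus
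$S$ and $U$ may be assumed nested, in which case the smaller supports a
left factor of the restriction to the larger. If both restrictions are
irreducible, they must therefore coincide.

The closest earlier argument is the proof of Theorem~7 of
\cite{crsc:fpm}, to which we owe the idea of exchanging $S\backslash U$
with $U\backslash S$. In that proof $S$ is a free separator and $U$ is
any set of the same size and rank. Two rank estimates, an analysis of
loops and isthmuses, and duality show that the exchange induces weak
maps between the corresponding minors. This gives the cancellation
property mentioned above, but does not compare left factors of
different sizes. What we add is that, when both sets are free
separators, each single transposition preserves the whole matroid, so
that the sizes need not agree. Clones also occur in the work of Bonin
and Schmitt \cite{bosc:sm} on irreducibility for the more general free
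splice. The plan of proving a monoid free by showing that one of any
two left factors divides the other goes back to Levi \cite{le:os}.

After fixing notation in Section~\ref{sec:prelim}, we check in
Section~\ref{sec:basic} the known facts that give the theorem its
meaning: the free product is a matroid, has its factors as minors, and
is associative. Section~\ref{sec:uft} contains the proof of the
theorem. In Section~\ref{sec:primary}, which is a supplement, we
reverse the order of deduction in \cite{crsc:uft} and obtain the
uniqueness of the primary factorization as a consequence. No result
about free products is assumed.

\section{Preliminaries}\label{sec:prelim}

Our notation is that of \cite{crsc:uft}. All sets are finite, $S+T$ is
a disjoint union, and $A_S$ abbreviates $A\cap S$. Braces around
singletons are often dropped. A matroid $M$ on the set $S$ may be
written $M(S)$; it has rank function $\rho_M$ and rank $\rho(M)$. For
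$A\subseteq S$, the restriction $M|A$ and the contraction $M/A$ are the
matroids on $A$ and on $S\backslash A$ in which a set $B$ has rank
$\rho_M(B)$ and $\rho_M(A\cup B)-\rho_M(A)$, respectively. The little
matroid theory that we use can be found in Chapters 1 and 3 of
\cite{ox:mt}. Numbered results in the cited articles refer to their
arXiv versions.

\section{The free product}\label{sec:basic}

\begin{dfn}[\cite{crsc:fpm}]\label{dfn:frp}
Given $M(S)$ and $N(T)$, with $S$ and $T$ disjoint, a set
$A\subseteq S+T$ is independent in the {\it free product} $M\frp N$
when
$$
A_S \text{ is independent in } M
\qquad\text{and}\qquad
|A|\,\leq\,\rho(M)+\rho_N(A_T).
$$
\end{dfn}

The inequality is written in \cite{crsc:fpm, crsc:uft} as
$\rho(M)-\rho_M(A_S)\geq |A_T|-\rho_N(A_T)$, which is the same
condition because $\rho_M(A_S)=|A_S|$. The forms of the definition and
of the rank function used here appear in \cite{bosc:sm}. It is
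immediate that free product respects isomorphism, that the empty
matroid is its identity element, and that
\begin{equation}\label{eq:restrict}
(M\frp N)|U\,=\,M\frp (N|U_T),
\qquad\text{whenever } S\subseteq U\subseteq S+T.
\end{equation}
The next two propositions are due to Crapo and Schmitt
(\cite{crsc:fpm}, \cite{crsc:uft}).

\begin{pro}\label{pro:rank}
The free product $L=M(S)\frp N(T)$ is a matroid, and
$$
\rho_L(A)\,=\,\min\{\rho_M(A_S)+|A_T|,\ \rho(M)+\rho_N(A_T)\},
$$
for all $A\subseteq S+T$. In particular, $L|S=M$ and $L/S=N$.
\end{pro}

\begin{proof}
The empty set is independent. Removing an element from $A$ lowers
$\rho_N(A_T)$ by at most one, so subsets of independent sets are
independent. Let $A$ and $B$ be independent, with $|A|<|B|$. If
$\rho_N(A_T)<\rho_N(B_T)$, we augment $A$ by an element of $B_T$ that
raises the rank of $A_T$. Otherwise
$|A|<|B|\leq\rho(M)+\rho_N(A_T)$, and any element of $B_T\backslash A$
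will do; if there is none, then $|A_S|<|B_S|$, and we augment $A_S$
from $B_S$ in $M$. Thus $L$ is a matroid.

Now let $A$ be arbitrary, and let $m$ be the displayed minimum. By
definition, an independent subset of $A$ has at most $m$ elements. The
union of a basis of $M|A_S$ and a basis of $N|A_T$ has at most $m$
elements, and can be enlarged to size exactly $m$ by adding elements of
$A_T$. The resulting set satisfies Definition~\ref{dfn:frp}, so
$\rho_L(A)=m$. The cases $A\subseteq S$ and $A\supseteq S$ give the
last assertion.
\end{proof}

\begin{pro}\label{pro:assoc}
For matroids $M(S)$, $N(T)$ and $P(U)$ on disjoint sets,
$(M\frp N)\frp P=M\frp(N\frp P)$.
\end{pro}

\begin{proof}
By Definition~\ref{dfn:frp} and Proposition~\ref{pro:rank}, independence
of $A$ on either side means that $A_S$ is independent in $M$,
$$
|A_S|+|A_T|\leq\rho(M)+\rho_N(A_T)
\quad\text{and}\quad
|A|\leq\rho(M)+\rho(N)+\rho_P(A_U).
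$$
The two matroids are therefore equal.
\end{proof}

\section{Transpositions and unique factorization}\label{sec:uft}

A matroid is {\it irreducible} if it is nonempty and is not the free
product of two nonempty matroids. As in \cite{crsc:pem}, we call
$S\subseteq E$ a {\it free separator} of $L(E)$ if $L=L|S\frp L/S$. By
Proposition~\ref{pro:rank}, the ground set of $M$ is a free separator
of $M\frp N$. Since
$\rho(L|S)+\rho_{L/S}(A\backslash S)=\rho_L(A\cup S)$,
Definition~\ref{dfn:frp} says that $S$ is a free separator of $L$
precisely when, for all $A\subseteq E$,
\begin{equation}\label{eq:sep}
A\text{ is independent}
\quad\Longleftrightarrow\quad
A_S\text{ is independent and }|A|\leq\rho_L(A\cup S).
\end{equation}

\begin{lem}\label{lem:swap}
If $S$ and $U$ are free separators of $L$, then the transposition of
any $x\in S\backslash U$ with any $y\in U\backslash S$ is an
automorphism of $L$.
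\end{lem}

\begin{proof}
It suffices to show that the image $B$ of an independent set $A$ is
independent. If $A$ contains both or neither of $x$ and $y$, then
$B=A$. By the symmetry between $(S,x)$ and $(U,y)$, we may thus assume
that $x\in A$ and $y\notin A$, so that $B=(A\backslash x)+y$. Since
$y\notin S$ and $x\in S$, we have
$$
B\cap S\,\subseteq\, A\,\subseteq\, B\cup S.
$$
The first inclusion shows that $B_S$ is independent, and the second
that $|B|=|A|\leq\rho_L(B\cup S)$. Hence $B$ is independent, by
\eqref{eq:sep}.
\end{proof}

\begin{thm}[\cite{crsc:uft}, Theorem 6.17]\label{thm:uf}
Every matroid is a free product of irreducible matroids. If
$M_1\frp\cdots\frp M_k\isom N_1\frp\cdots\frp N_r$, with all factors
irreducible, then $k=r$ and $M_i\isom N_i$ for each $i$.
\end{thm}

\begin{proof}
Both statements are proved by induction on the number of elements. The
empty matroid has only the empty factorization. A nonempty matroid is
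either irreducible or the product of two smaller ones, which gives
existence.

For uniqueness, relabel so that the two products are the same nonempty
matroid $L$. The ground sets $S$ of $M_1$ and $U$ of $N_1$ are free
separators of $L$, and we may assume that $|S|\leq|U|$. Pair the
elements of $S\backslash U$ with distinct elements of $U\backslash S$,
and let $\varphi$ be the permutation that transposes each pair. Then
$\varphi(S)\subseteq U$, and $\varphi$ is an automorphism of $L$ by
Lemma~\ref{lem:swap}. So $\varphi(S)$ is a nonempty free separator of
$L$ and hence, by \eqref{eq:restrict}, of $L|U=N_1$. As $N_1$ is
irreducible, $\varphi(S)=U$. Therefore $\varphi$ induces isomorphisms
$L|S\isom L|U$ and $L/S\isom L/U$, that is,
$$
M_1\isom N_1
\qquad\text{and}\qquad
M_2\frp\cdots\frp M_k\,\isom\, N_2\frp\cdots\frp N_r.
$$
The induction hypothesis, applied to the second of these, completes
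the proof.
\end{proof}

\section{The primary factorization}\label{sec:primary}

Let $I$ and $Z$ be the one-element matroids of rank one and rank zero.
Since $I(a)\frp Z(b)=I(b)\frp Z(a)$, isomorphism cannot be replaced by
equality in Theorem~\ref{thm:uf}. Crapo and Schmitt showed that this
ambiguity disappears once consecutive one-element factors are merged
into uniform matroids as far as possible. To recover this from
Section~\ref{sec:uft}, we need one more property of free separators.

\begin{lem}\label{lem:minor}
If $V$ is a free separator of $L(E)$, and $S\subseteq E$, then
$V\cap S$ is a free separator of $L|S$ and $V\backslash S$ is a free
separator of $L/S$.
\end{lem}

\begin{proof}
The forward implication in \eqref{eq:sep} holds for every subset of
every matroid, so only its converse needs checking. If $A\subseteq S$,
with $A_V$ independent and $|A|\leq\rho_L(A\cup(V\cap S))$, then
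$|A|\leq\rho_L(A\cup V)$, and so $A$ is independent.

Next let $A\subseteq E\backslash S$, with $A_V$ independent in $L/S$
and $|A|\leq\rho_{L/S}(A\cup(V\backslash S))$. Choose a basis $B$ of
$L|S$. Then $(A\cup B)\cap V$ lies in the independent set $A_V\cup B$
of $L$, and
$$
|A\cup B|\,\leq\,\rho_L(A\cup S\cup V)\,=\,\rho_L(A\cup B\cup V).
$$
Thus $A\cup B$ is independent in $L$, and $A$ is independent in $L/S$.
\end{proof}

The following is the existence and uniqueness assertion of Theorem~6.16
of \cite{crsc:uft}, where the factors are also described in terms of
cyclic flats.

\begin{thm}\label{thm:primary}
Each matroid $L$ equals $L_1\frp\cdots\frp L_k$ for exactly one
sequence of nonempty matroids in which every $L_i$ is irreducible or
uniform, and no $L_i\frp L_{i+1}$ is uniform.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:uf}, the isomorphism classes of the irreducible
factors of $L$ form a well-defined word $w(L)$.
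Definition~\ref{dfn:frp} shows that the uniform matroid of rank $a$ on
$a+b$ elements has the word $I^aZ^b$. Call the gap between two adjacent
letters a {\it break} unless those letters read $II$, $IZ$ or $ZZ$. A
nonempty matroid is then irreducible or uniform if and only if its word
has no break. Hence a factorization has the stated properties if and
only if it cuts $w(L)$ at the breaks and nowhere else. This proves
existence, and determines the size of each partial product
$L_1\frp\cdots\frp L_i$.

The ground sets of the partial products are free separators, and they
determine the $L_i$ as minors of $L$. So it remains to show that if
$S$ and $U$ are distinct free separators of equal size, then the gap
between $w(L|S)$ and $w(L/S)$ is not a break. Choose
$x\in S\backslash U$ and $y\in U\backslash S$. By
Lemma~\ref{lem:swap}, the set $(S\backslash x)+y$ is a free separator
of $L$. Lemma~\ref{lem:minor} now gives $L|S=P\frp X$ and
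$L/S=Y\frp Q$, where $X$ and $Y$ have ground sets $\{x\}$ and $\{y\}$.
The transposition of $x$ and $y$ preserves $L$, $S+y$ and
$S\backslash x$, and so is an automorphism of
$$
X\frp Y\,=\,(L|(S+y))/(S\backslash x).
$$
Since $Z\frp I$ has exactly one loop, it admits no such automorphism.
The letters at the gap therefore read $II$, $IZ$ or $ZZ$.
\end{proof}

\end{document}
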